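\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\Os}{O_{*}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Second-order gravitational self-force beyond the highly regular gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At second order in self-force theory, the field of a small mass $m$ sources itself through a term that generically diverges like $m^2/r^4$ at distance $r$ from the worldline. The highly regular gauge reduces this to $m^2/r^2$, leaving a bounded but discontinuous $m^2$ piece $h^{\rm SS}$ in the metric perturbation. Upton and Pound [Phys.\ Rev.\ D 103, 124016 (2021)] asked whether that piece can be gauged away. We show that it can, under a nondegeneracy condition on the tidal field that holds for every timelike worldline in Kerr outside radius $\sqrt3M$. The gauge vector is explicit and involves a square root of the electric tidal tensor. It gives $h^{\rm SS}=O(r\ln r)$, which is optimal among Lipschitz transformations vanishing on the worldline. We then show that this limit disappears in tetrad variables. In any vacuum background there is a local Lorentz gauge in which the $m^2$ piece of the second-order field, and its source, vanish to all orders in $r$. Both constructions preserve the worldline, the effective metric, and the Detweiler stress-energy.
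\end{abstract}

\maketitle

\section{Introduction}

Waveform models for extreme-mass-ratio inspirals require the metric of a small body through second order in its mass $m$~\cite{BarackPound,Wardell}. Much of the cost of these calculations comes from the behaviour of the second-order field equation near the body's worldline $\gamma$~\cite{Miller,Source}. This paper asks how much of that behaviour is due to the choice of gauge and variables.

\subsection{The singular-times-singular source}

Matched asymptotic expansions split the metric perturbation into a smooth regular field, which determines the self-force, and a singular field, which is known as an expansion in the distance $r$ from $\gamma$~\cite{Pound2012}. At first order the singular field is $h^{\rm S1}\sim m/r$. At second order it has two pieces. One, $h^{\rm SR}$, is bilinear in $m$ and the first-order regular field, and its source is a smooth linear operator acting on $h^{\rm S1}$. The other, $h^{\rm SS}\propto m^2$, is sourced by the quadratic Einstein tensor $\delta^2G[h^{\rm S1},h^{\rm S1}]$. This source generically diverges like $1/r^4$. It is not integrable, and it is responsible for the problem of infinite mode coupling~\cite{Miller}.

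Rosenthal cancelled the strongest divergence by subtracting tensors quadratic in the first-order field~\cite{Rosenthal}. Pound found a class of highly regular gauges in which $h^{\rm SS}=O(r^0)$, so that the source is $O(1/r^2)$~\cite{Pound2017}. Upton and Pound~\cite{UP} (hereafter UP) computed the singular field in these gauges through order $r$. They also derived from it the effective point-mass stress-energy that Detweiler had proposed~\cite{Detweiler}. Upton subsequently put the punctures in covariant form~\cite{Upton}. More recently, Musaeus, Pound, and Upton showed how to treat the $1/r^4$ Lorenz-gauge source by Hadamard regularization~\cite{MPU}.

To our knowledge, $h^{\rm SS}=O(r^0)$ is still the best regularity obtained in any gauge. UP raised the question of whether the order-$r^0$ term can be removed. They reported that their attempts had failed and suggested that the term might be an invariant of the coupling between the body and the external tides.

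\subsection{This paper: two improvements on the highly regular gauge}

Like UP, we consider a nonspinning, spherical body in an arbitrary vacuum background. Let $\E_{ab}$ and $\B_{ab}$ be the quadrupole tidal moments on $\gamma$.

\medskip
\noindent\textbf{Result 1 (metric variables).} {\em Consider transformations of the highly regular gauge whose generators are $O(r)$.
\begin{itemize}
\item[(a)] Suppose that the least eigenvalue of $\E_{ab}$ is simple along $\gamma$, or that $\E_{ab}$ is analytic in time and nowhere zero. Then the generators~\eqref{final} give $h^{\rm SS}=O(r\ln r)$. In particular, $h^{\rm SS}$ is continuous and vanishes on $\gamma$.
\item[(b)] Where $\E_{ab}\neq0$, the order-$r^0$ term cannot be removed by a first-order generator that is $o(r)$ or that is linear in the tidal moments.
\item[(c)] Where $\dot\B_{ab}\neq0$, no transformation in this class makes $h^{\rm SS}=O(r)$.
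\end{itemize}}

\noindent The first condition in (a) holds for every timelike worldline in the region $r_{\rm BL}>\sqrt3\,|a\cos\theta_{\rm BL}|$ of Kerr spacetime. Part (b) explains why the term appears invariant in a calculation linear in the tides.

\medskip
\noindent\textbf{Result 2 (tetrad variables).} {\em With no condition on the tidal field, there are a first-order local Lorentz gauge and a second-order gauge vector such that the $m^2$ piece of the second-order tetrad perturbation vanishes to all orders in $r$. So does the singular-times-singular source in the tetrad field equation. The first-order metric perturbation is unchanged.}
\medskip

The comparison is as follows.
\begin{center}
\begin{tabular}{lcc}
\hline\hline
 & $m^2$ piece of the field & its source\\
\hline
Generic gauge & $r^{-2}$ & $r^{-4}$\\
Highly regular gauge~\cite{Pound2017,UP,Upton} & $r^0$ & $r^{-2}$\\
Result 1 & $r\ln r$ & $r^{-1}\ln r$\\
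Result 2 & $O(r^\infty)$ & $O(r^\infty)$\\
\hline\hline
\end{tabular}
\end{center}

Both results use the quadratic term in a first-order transformation to absorb a second-order field. That device is familiar from Nash's work on isometric embeddings~\cite{Nash}. The broader idea of reducing the nonlinearity of the Einstein equation by a choice of gauge and variables has been developed by Harte and by Harte and Vines~\cite{Harte}.

Section~\ref{sec:input} collects what we need from earlier work. Sections~\ref{sec:metric} and \ref{sec:tetrad} construct the two gauges. Section~\ref{sec:T} derives their field equations, including the stress-energy, and Sec.~\ref{sec:app} outlines their use.

\subsection{Conventions and definitions}

We set $G=c=1$ and use signature $(-,+,+,+)$. We work in advanced light-cone coordinates $(v,r,\theta^A)$ centred on $\gamma$, with unit radial vector $n^a(\theta)$. A dot denotes $\partial_v$ and a prime denotes $\partial_r$. We write $dy^A:=r\,d\theta^A$, and products of one-forms are symmetrized.

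The unit sphere has metric $\Omega_{AB}$, derivative $D_A$, and Laplacian $\Delta$. Uppercase indices are moved with $\Omega_{AB}$. The operator $J$ rotates tangent vectors by a right angle, $JY=n\times Y$, and acts on the first index of a two-tensor. Angular brackets denote the symmetric trace-free (STF) part.

Singular fields are expansions in terms of the form $r^j\times(\text{polynomial in }\ln r)$, with coefficients smooth in $(v,\theta^A)$. We call $j$ the \emph{order} of the term. For tensors, the order refers to components in the basis $(dv,dr,dy^A)$ and its dual. We write $\Os(r^j)$ for an expansion that starts at order $j$ or higher, and $O(r^j)$ if, in addition, its order-$j$ term has no logarithm. The derivatives $\partial_r$ and $r^{-1}D_A$ lower the order by one, while $\partial_v$ preserves it.

By Borel's lemma, any such expansion is asymptotic to a field that is smooth for $r>0$. That field is unique up to a smooth field vanishing to all orders on $\gamma$, which we denote by $O(r^\infty)$.

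\section{Perturbations in the highly regular gauge}\label{sec:input}

\subsection{Local form of the metric}

We organize the expansion as UP do: $\gamma$ is a geodesic of the vacuum background $g$, and its physical acceleration is carried by the regular fields. (These are the quantities marked with a ring in UP.) With $\e$ a counting parameter, the metric near $\gamma$ is
\begin{equation}
\mathsf g=g+\e\left(mh+h^{\rm R1}\right)+\e^2\left(m^2k+h^{\rm SR}+h^{\rm R2}\right)+O(\e^3),
\end{equation}
so that $h^{\rm S1}=mh$ and $h^{\rm SS}=m^2k$. The regular fields $h^{{\rm R}n}$ may be in any smooth gauge, and $h$ and $k$ do not depend on that choice.

The tensors $g$, $h$, and $k$ are the coefficients of $m^0$, $m$, and $m^2$ in Poisson's metric of a tidally deformed black hole, with $\ln 2m$ treated as a constant. UP transform them to Fermi coordinates, but we keep the original ones. From Eqs.~(7)--(10) and Table~III of Ref.~\cite{Poisson},
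\begin{subequations}\label{input}
\begin{align}
g&=\eta+V_0\,dv^2+2U_{0A}\,dv\,dy^A+S_{0AB}\,dy^Ady^B+O(r^4),\\
h&=\frac2r\,dv^2+V_1\,dv^2+2U_{1A}\,dv\,dy^A+S_{1AB}\,dy^Ady^B+\Os(r^3),\\
k&=V_2\,dv^2+2U_{2A}\,dv\,dy^A+S_{2AB}\,dy^Ady^B+\Os(r^2),
\end{align}
\end{subequations}
where $\eta=-dv^2+2\,dv\,dr+\Omega_{AB}\,dy^Ady^B$. The quantities $V_n$, $U_n$, and $S_n$ are linear in the tidal moments, and $S_n$ is trace free. They consist of terms of order $2-n$, which have no logarithm, and terms of order $3-n$, which are at most linear in $\ln r$.

Define $\E:=\E_{ab}n^an^b$, $\B:=\B_{ab}n^an^b$, and
\begin{equation}
W:=-\tfrac13\left(D\E-JD\B\right),\qquad X:=\tfrac23D\E-2JD\B .
\end{equation}
The terms of order $2-n$ are
\begin{equation}\label{quad}
\begin{aligned}
V_0&=-r^2\E, & U_0&=r^2W, & S_{0AB}&=r^2D_{\langle A}W_{B\rangle},\\
V_1&=4r\E, & U_1&=-2rW, & S_{1AB}&=0,\\
V_2&=-4\E, & U_2&=0, & S_{2AB}&=D_{\langle A}X_{B\rangle}.
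\end{aligned}
\end{equation}
The last line is the term in question. We will also need one logarithm at the next order, which comes from the functions $e_5$ and $b_5$ of Ref.~\cite{Poisson}:
\begin{equation}\label{log}
U_2=4r\ln r\,\dot W+O(r).
\end{equation}

As in Refs.~\cite{Pound2012,UP}, the expansions continue to all orders in $r$. None of our arguments depends on the values of the higher coefficients.

\subsection{Field equations}

Write $G[g+f]=\delta G[f]+\delta^2G[f,f]+\dots$ for the Einstein tensor with indices up, where $\delta^2G$ is symmetric and bilinear. The regular fields obey
\begin{equation}\label{EFER}
\delta G[h^{\rm R1}]=0,\qquad \delta G[h^{\rm R2}]+\delta^2G[h^{\rm R1},h^{\rm R1}]=0 .
\end{equation}
UP show that the singular fields obey, as distributions near $\gamma$,
\begin{subequations}\label{EFES}
\begin{align}
m\,\delta G[h]&=8\pi T_1,\label{EFE1}\\
\delta G[h^{\rm SR}]+2m\,\delta^2G[h,h^{\rm R1}]&=8\pi T_2,\label{EFESR}\\
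\delta G[k]+\delta^2G[h,h]&=0 .\label{EFESS}
\end{align}
\end{subequations}
Both terms in Eq.~\eqref{EFESS} are integrable functions of order $-2$. The sum $\e T_1+\e^2T_2$ is the Detweiler stress-energy, which is that of a point mass in the effective metric $g+\e h^{\rm R1}+\e^2h^{\rm R2}$:
\begin{equation}
T_1^{\mu\nu}=m\!\int_\gamma\! u^\mu u^\nu\delta^4(x,z)\,d\tau,\qquad
T_2^{\mu\nu}=-\frac m2\!\int_\gamma\! u^\mu u^\nu\left(g^{\alpha\beta}-u^\alpha u^\beta\right)h^{\rm R1}_{\alpha\beta}\,\delta^4(x,z)\,d\tau .
\end{equation}
Field equations involving singular fields are understood up to $O(r^\infty)$.

\section{Transformation to a more regular gauge}\label{sec:metric}

\subsection{Outline of method}

Apply the standard second-order transformation~\cite{Bruni} with generators $\xi_1=m\xi$ and $\xi_2=m^2(\chi-\frac12\nabla_\xi\xi)$. We leave the regular fields fixed and assign every new term to the singular field. The Ricci identity gives
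\[
\tfrac12\left(\lie_\xi^2g-\lie_{\nabla_\xi\xi}\,g\right)_{\mu\nu}=\nabla_\mu\xi^\rho\nabla_\nu\xi_\rho-R_{\mu\rho\nu\sigma}\xi^\rho\xi^\sigma ,
\]
so the new fields are
\begin{subequations}\label{law}
\begin{align}
\hat h&=h+\lie_\xi g,\qquad \hat h^{\rm SR}=h^{\rm SR}+m\lie_\xi h^{\rm R1},\\
\hat k_{\mu\nu}&=k_{\mu\nu}+\lie_\xi h_{\mu\nu}+\lie_\chi g_{\mu\nu}+\nabla_\mu\xi^\rho\nabla_\nu\xi_\rho-R_{\mu\rho\nu\sigma}\xi^\rho\xi^\sigma .\label{klaw}
\end{align}
\end{subequations}

Throughout this section, $\xi$ and $\chi$ are $O(r)$. Such vectors are Lipschitz and vanish on $\gamma$, and they preserve the leading term $2dv^2/r$ in $h$. We first find necessary and sufficient conditions for $\hat k$ to vanish on $\gamma$, and then solve them.

\subsection{Reduction to an equation on the sphere}

The leading term in $h$ contributes
\begin{equation}\label{Lh}
\lie_\xi\!\left(\frac2r\,dv^2\right)=-\frac{2\xi^r}{r^2}\,dv^2+\frac4r\,dv\,d\xi^v .
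\end{equation}
The rest of $\lie_\xi h$ is $O(r)$, the Riemann term in Eq.~\eqref{klaw} is $O(r^2)$, and the remaining terms are $O(1)$.

\subsubsection{Order $1/r$}

Only Eq.~\eqref{Lh} contributes at this order. Its $dv^2$ and $dv\,dr$ components force the order-$r$ parts of $\xi^r$ and $\xi^v$ to vanish. The angular part is unconstrained. We may therefore write the leading terms of the components as
\begin{equation}
(\xi^v,\xi^r,\xi^A)=(r^2\alpha,\,r^2\beta,\,\zeta^A),\qquad
(\chi^v,\chi^r,\chi^A)=(rp,\,rq,\,c^A).
\end{equation}
All six quantities are fields on the sphere that depend on $v$. Only $\alpha$ and $\beta$ may contain $\ln r$.

\subsubsection{Order $r^0$}

At leading order, $\xi$ is a spatial vector with Cartesian components $r\zeta^a$, where $\zeta\cdot n=0$. Since $\partial_A\zeta=(D_A\zeta^C)\,\partial_Cn-\zeta_An$, the order-$r^0$ contributions to Eq.~\eqref{klaw} are
\begin{align*}
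\nabla\xi\cdot\nabla\xi&\simeq|\zeta|^2dr^2+D_A|\zeta|^2\,dr\,dy^A+\left(D_A\zeta^CD_B\zeta_C+\zeta_A\zeta_B\right)dy^Ady^B,\\
\lie_\xi h&\simeq-2\beta\,dv^2+4(2\alpha+r\alpha')\,dv\,dr+4D_A\alpha\,dv\,dy^A,\\
\lie_\chi g&\simeq2(dr-dv)\left(p\,dr+D_Ap\,dy^A\right)+2\,dv\left(q\,dr+D_Aq\,dy^A\right)+2\left(q\,\Omega_{AB}+D_{(A}c_{B)}\right)dy^Ady^B .
\end{align*}
Adding $k$ from Eq.~\eqref{quad}, we obtain
\begin{align}
\hat k={}&-(4\E+2\beta)\,dv^2+\left(2p+|\zeta|^2\right)dr^2+D_A\!\left(2p+|\zeta|^2\right)dr\,dy^A\nonumber\\
&+\left(2q-2p+8\alpha+4r\alpha'\right)dv\,dr+D_A\!\left(2q-2p+4\alpha\right)dv\,dy^A\nonumber\\
&+\left(D_{\langle A}X_{B\rangle}+D_A\zeta^CD_B\zeta_C+\zeta_A\zeta_B+2q\,\Omega_{AB}+2D_{(A}c_{B)}\right)dy^Ady^B+\Os(r).\label{k0}
\end{align}

The first line vanishes if and only if $\beta=-2\E$ and $p=-\frac12|\zeta|^2$. One choice of $p$ removes both the $dr^2$ and $dr\,dy^A$ terms, which is what leaves $\zeta$ free.

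In the second line, $p$ and $q$ have no logarithm, so the $dv\,dr$ term requires $\alpha'=0$ and $q=p-4\alpha$. The $dv\,dy^A$ term then requires $D_A\alpha=0$. Thus
\begin{equation}\label{easy}
\beta=-2\E,\qquad p=-\tfrac12|\zeta|^2,\qquad q=p-4\alpha,\qquad\alpha=\alpha(v).
\end{equation}

Because $D_AX^A=-4\E$, we have $D_{\langle A}X_{B\rangle}=D_{(A}X_{B)}+2\E\,\Omega_{AB}$. The last line of Eq.~\eqref{k0} therefore vanishes if and only if
\begin{equation}\label{sphere}
\Theta_{AB}[\zeta]+(2\E-8\alpha)\,\Omega_{AB}+D_{(A}(X+2c)_{B)}=0,
\end{equation}
where
\begin{equation}
\Theta_{AB}[\zeta]:=D_A\zeta^CD_B\zeta_C+\zeta_A\zeta_B-|\zeta|^2\Omega_{AB}.
\end{equation}
Equations~\eqref{easy} and \eqref{sphere} are the necessary and sufficient conditions we sought. The magnetic moment appears only in $X$ and is absorbed by $c$. The electric moment has to be balanced by the quadratic term $\Theta$.

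\subsection{Solving for $\zeta$}

Let $\T_{ab}(v)$ be an STF tensor, and define
\begin{equation}
P:=\T_{ab}n^an^b,\qquad N:=\T_{ac}\T^c{}_bn^an^b,\qquad K:=\T_{ab}\T^{ab},\qquad F:=\tfrac13\left(P^2+2N\right).
\end{equation}
We take the following mixture of even- and odd-parity quadrupoles:
\begin{equation}\label{zeta}
\zeta=(1+2J)\,DP .
\end{equation}
Appendix~\ref{app} shows that
\begin{equation}\label{key}
\Theta_{AB}[\zeta]=D_{(A}Z_{B)}+(48N-8K)\,\Omega_{AB},\qquad Z:=D\!\left(18N-6P^2\right)+4JDF .
\end{equation}
The ratio $1:2$ in Eq.~\eqref{zeta} is chosen so that no $P^2$ term, and hence no $\ell=4$ harmonic, multiplies $\Omega_{AB}$.

Now require
\begin{equation}\label{root}
\T_{c\langle a}\T_{b\rangle}{}^c=-\tfrac1{24}\E_{ab}.
\end{equation}
This says that $48N=16K-2\E$. Equation~\eqref{sphere} becomes $8(K-\alpha)\Omega_{AB}+D_{(A}(Z+X+2c)_{B)}=0$, and it is solved by
\begin{equation}\label{c}
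\alpha=K,\qquad c=-\tfrac12(Z+X)=D\!\left(3P^2-N\right)+JD\left(\B-2F\right).
\end{equation}

\subsection{The square root of the tidal tensor}

Equation~\eqref{root} has a real solution for every $\E_{ab}$. The eigenvalues of the trace-free matrix $-\E_{ab}/24$ can be written as
\begin{equation}
\lambda_i=\varrho\cos\left(\vartheta+\tfrac{2\pi i}3\right),\qquad i=0,1,2,\qquad \varrho=\tfrac1{24}\sqrt{\tfrac23\E_{ab}\E^{ab}} .
\end{equation}
Give $\T_{ab}$ the same eigenvectors and the eigenvalues
\begin{equation}
t_i=\sqrt{2\varrho}\,\cos\left(\tfrac\vartheta2-\tfrac{2\pi i}3\right).
\end{equation}
Then $\sum_it_i=0$ and $t_i^2=\varrho+\lambda_i$, which is Eq.~\eqref{root} with $K=3\varrho$.

We also need $\T_{ab}$ to be smooth in $v$. Either hypothesis of Result~1(a) ensures this.

If the least eigenvalue of $\E_{ab}$ is simple, we can take $|\vartheta|<\pi/3$. Then $t_0>0$ and $t_1,t_2<0$, so
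\begin{equation}
\T=(2\Pi-\mathbb 1)\left(\varrho\,\mathbb 1-\tfrac1{24}\boldsymbol\E\right)^{1/2},
\end{equation}
where $\boldsymbol\E$ is the matrix $\E_{ab}$ and $\Pi$ projects onto its least eigenspace. The projector of a simple eigenvalue and the square root of a positive-definite matrix are both smooth.

If $\E_{ab}(v)$ is analytic and nowhere zero, Rellich's theorem provides analytic eigenvalues and orthonormal eigenvectors~\cite{Kato}. Then $\varrho>0$, $\vartheta$, and $\T_{ab}$ are analytic.

To check the first hypothesis in Kerr, recall that a change of observer acts on $\E_{ab}+i\B_{ab}$ as a complex rotation. Up to complex conjugation, every observer therefore measures
\begin{equation}
\E_{ab}+i\B_{ab}=\Psi\,(\delta_{ab}-3s_as_b),\qquad\Psi=\frac{M}{(r_{\rm BL}-ia\cos\theta_{\rm BL})^3},
\end{equation}
where $s_a$ is a complex unit vector. In a suitable real triad, $s=(\cosh\upsilon,\,i\sinh\upsilon,\,0)$. The matrix ${\rm Re}(\Psi s_as_b)$ then consists of a $2\times2$ block with trace ${\rm Re}\,\Psi$ and determinant $-|\Psi|^2\cosh^2\!\upsilon\,\sinh^2\!\upsilon\le0$. If ${\rm Re}\,\Psi>0$, this matrix has exactly one positive eigenvalue, and so the least eigenvalue of $\E_{ab}$ is simple.

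The condition ${\rm Re}\,\Psi>0$ holds for $r_{\rm BL}>\sqrt3\,|a\cos\theta_{\rm BL}|$. This region includes the exterior equatorial plane and all of $r_{\rm BL}>\sqrt3M$. For $|a|<\sqrt3M/2$ it includes the whole exterior.

\subsection{Final result for the gauge vectors}

Collecting Eqs.~\eqref{easy}, \eqref{zeta}, and \eqref{c}, and using $|\zeta|^2=20(N-P^2)$, we have
\begin{subequations}\label{final}
\begin{align}
\xi&=r^2K\,\partial_v-2r^2\E\,\partial_r+\left[(1+2J)DP\right]^A\partial_A,\\
\chi&=-10r\left(N-P^2\right)(\partial_v+\partial_r)-4rK\,\partial_r+\left[D\!\left(3P^2-N\right)+JD(\B-2F)\right]^A\partial_A .
\end{align}
\end{subequations}
These vectors cancel all terms of order $-1$ and $0$ in $\hat k$. They contain no logarithms, so the only logarithm at order $1$ is the one already present in $k$. Hence
\begin{equation}
\hat h^{\rm SS}=m^2\hat k=O(r\ln r),
\end{equation}
which proves Result~1(a). The first-order field acquires a bounded, direction-dependent term of size $m|\E_{ab}|^{1/2}$.

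\subsection{Optimality}

The linearized scalar curvature of the unit sphere is $\delta\mathcal R[S]=D^AD^BS_{AB}-(\Delta+1)S^A{}_A$. It annihilates $D_{(A}Y_{B)}$ for every vector $Y$, and it maps $f\,\Omega_{AB}$ to $-(\Delta+2)f$. Applying it to Eq.~\eqref{sphere} gives
\begin{equation}
\delta\mathcal R\big[\Theta[\zeta]\big]+8\E+16\alpha(v)=0 .
\end{equation}
If $\xi=o(r)$, then $\zeta=0$, and the $\ell=2$ part of this equation implies $\E_{ab}=0$. If $\zeta$ is linear in the tidal moments, the first term is quadratic in them and cannot cancel $8\E$ identically. This proves Result~1(b).

For part (c), let $\xi$ and $\chi$ be arbitrary $O(r)$ vectors, and consider the coordinate component $\hat k_{vA}$. The terms in Eq.~\eqref{klaw} contribute as follows.
\begin{itemize}
\item By Eq.~\eqref{log}, $k_{vA}=4r^2\ln r\,\dot W_A+O(r^2)$.
\item By Eq.~\eqref{Lh}, $\lie_\xi h_{vA}=(2/r)D_A\xi^v+O(r^2)$.
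\item $\lie_\chi g_{vA}=D_A(\chi^r-\chi^v)+O(r^2)$, because $r^2\dot\chi^A=O(r^2)$.
\item The two terms quadratic in $\xi$ are $O(r^2)$, because $\nabla_v\xi=O(r)$.
\end{itemize}
Taking the curl on the sphere removes the gradients. Since $\epsilon^{AB}D_AW_B=\frac13\Delta\B=-2\B$, we find
\begin{equation}
\epsilon^{AB}D_A\hat k_{vB}=-8r^2\ln r\;\dot\B+O(r^2).
\end{equation}
The coefficient of the logarithm is independent of $\xi$ and $\chi$. Therefore $\hat k$ contains a term $\sim r\ln r$ whenever $\dot\B_{ab}\neq0$, which proves Result~1(c).

\section{Elimination to all orders in tetrad variables}\label{sec:tetrad}

\subsection{Outline of method}

Let $\theta^I_\nu$ be any background tetrad, and write the perturbed tetrad as $\theta^I_\nu+\theta^{I\mu}(\e e^1_{\mu\nu}+\e^2e^2_{\mu\nu})$. The metric perturbations are then
\begin{equation}\label{tetmet}
h^1_{\mu\nu}=2e^1_{(\mu\nu)},\qquad h^2_{\mu\nu}=2e^2_{(\mu\nu)}+(e^1\!\cdot e^1)_{\mu\nu},\qquad
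(e\cdot f)_{\mu\nu}:=\tfrac12g^{\rho\sigma}\left(e_{\rho\mu}f_{\sigma\nu}+e_{\rho\nu}f_{\sigma\mu}\right).
\end{equation}
The antisymmetric part of $e^1$ is local Lorentz freedom. It does not affect $h^1$, but it enters $e^1\cdot e^1$.

We start again from the fields $h$ and $k$ of Sec.~\ref{sec:input} and set $\xi=0$ in Eq.~\eqref{law}. We will construct a tensor $e$ and a vector $\chi$, both $O(1/r)$, such that
\begin{equation}\label{goal}
2e_{(\mu\nu)}=h_{\mu\nu},\qquad\N:=e\cdot e-k-\lie_\chi g=O(r^\infty).
\end{equation}
The second condition is ten equations for ten unknowns: six Lorentz parameters and four components of $\chi$.

Write the background as $g=2\sigma^v\sigma^r+\Omega_{AB}\sigma^A\sigma^B$, with
\begin{equation}
\sigma^v=dv,\qquad\sigma^r=dr-\tfrac12(1-V_0)\,dv+O(r^4),\qquad\sigma^A=dy^A+\tfrac12S_0{}^A{}_B\,dy^B+U_0^A\,dv+O(r^4).
\end{equation}
We describe $e$ by the one-forms $A^I:=\sigma^{I\mu}e_{\mu\nu}\,dx^\nu$. In terms of them,
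\[
2e_{(\mu\nu)}dx^\mu dx^\nu=2\left(\sigma^vA^r+\sigma^rA^v+\sigma_AA^A\right),\qquad e\cdot e=2A^vA^r+A_AA^A .
\]
The general solution of the first condition in Eq.~\eqref{goal} is
\begin{subequations}\label{A}
\begin{align}
A^v&=\kappa\,\sigma^v-\psi_A\sigma^A+\Os(r^3),\\
A^r&=-\kappa\,\sigma^r-\varphi_A\sigma^A+\left(\tfrac1r+\tfrac12V_1\right)\sigma^v+U_{1A}\sigma^A+\Os(r^3),\\
A^A&=\varpi\,(J\sigma)^A+\varphi^A\sigma^v+\psi^A\sigma^r+\tfrac12S_1{}^A{}_B\,\sigma^B+\Os(r^3).
\end{align}
\end{subequations}
Here $\kappa$ generates a boost, $\varpi$ a rotation about the radial direction, and $\varphi^A$ and $\psi^A$ null rotations. The remainders are fixed once and for all by the higher terms in $h$.

\subsection{Leading order}

Choose
\begin{equation}\label{lead}
\kappa=-\frac2r,\qquad\varpi=\frac{\sqrt8}r,\qquad\varphi=\psi=0,\qquad\chi=\frac4r\,\partial_r .
\end{equation}
Dropping tidal terms, Eq.~\eqref{A} gives
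\begin{equation}\label{A0}
A^v=-\frac2r\,dv,\qquad A^r=\frac2r\,dr,\qquad A^A=\frac{\sqrt8}r\,(J\,dy)^A .
\end{equation}
Therefore
\begin{equation}
e\cdot e=\frac8{r^2}\left(-dv\,dr+\Omega_{AB}\,dy^Ady^B\right)=\lie_\chi\eta .
\end{equation}
The tidal terms in Eq.~\eqref{input} are two orders higher, so the choice~\eqref{lead} gives $\N=O(1)$.

The rotation $\varpi$ is essential for the next step. It makes the leading term in $e$ an invertible matrix, whereas the symmetric choice $e=h/2$ has a leading term of rank one.

\subsection{Higher orders}

Let $j\ge0$, and suppose that corrections of orders $1,\dots,j$ have been added to Eq.~\eqref{lead} so that $\N=\Os(r^j)$. We have just shown this for $j=0$, with no corrections. Now add corrections $\delta\kappa$, $\delta\varpi$, $\delta\varphi$, $\delta\psi$, and $\delta\chi=:w$, all of order $j+1$.

At order $j$, the change in $e\cdot e$ comes only from products of the corrections with Eq.~\eqref{A0}. It is $2A^v\delta A^r+2A^r\delta A^v+2A_A\delta A^A$, with
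\[
\delta A^v=\delta\kappa\,dv-\delta\psi_A\,dy^A,\qquad
\delta A^r=-\delta\kappa\left(dr-\tfrac12dv\right)-\delta\varphi_A\,dy^A,
\]
\[
\delta A^A=\delta\varpi\,(J\,dy)^A+\delta\varphi^A\,dv+\delta\psi^A\left(dr-\tfrac12dv\right).
\]
Squares of the corrections, and their products with tidal terms, have order at least $j+2$. The change in $\lie_\chi g$ is
\begin{equation}\label{Lw}
\lie_w\eta=2(dr-dv)\,dw^v+2\,dv\,dw^r+2r\left(w_A'\,dr+\dot w_A\,dv\right)dy^A+2\left(\frac{w^r}r\,\Omega_{AB}+D_{(A}w_{B)}\right)dy^Ady^B,
\end{equation}
up to terms of order $j+2$, where $w_A:=\Omega_{AB}w^B$. The $v$ derivatives in this expression have order $j+1$.

The coefficients in the order-$j$ change of $\N$ are therefore
\begin{subequations}\label{lin}
\begin{align}
dv^2:&\quad-\frac2r\,\delta\kappa,\\
dr^2:&\quad-2(w^v)',\\
dv\,dr:&\quad\frac8r\,\delta\kappa-2(w^r-w^v)',\\
dy^Ady^B\ \text{(trace-free part)}:&\quad-2D_{\langle A}w_{B\rangle},\\
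\Omega_{AB}\,dy^Ady^B:&\quad\frac2r\left(\sqrt8\,\delta\varpi-w^r\right)-D_Aw^A,\\
dr\,dy^A:&\quad-\frac2r\left[(2+\sqrt8J)\,\delta\psi_A+D_Aw^v+r^2w_A'\right],\\
dv\,dy^A:&\quad\frac2r\left[(2-\sqrt8J)\,\delta\varphi_A+\sqrt2\,J\delta\psi_A-D_A(w^r-w^v)\right].
\end{align}
\end{subequations}

This system is triangular. Given any order-$j$ tensor as its value, the seven lines determine $\delta\kappa$, $w^v$, $w^r$, $w^A$, $\delta\varpi$, $\delta\psi$, and $\delta\varphi$ in turn, by the following three facts.
\begin{enumerate}
\item For $j\ge0$, a term of order $j$ has a unique radial antiderivative of order $j+1$.
\item Every smooth STF tensor on the sphere is a sum of tensor harmonics with $\ell\ge2$. It therefore equals $D_{\langle A}w_{B\rangle}$ for a unique smooth $w^A$ with no $\ell=1$ part.
\item Since $J^2=-1$, we have $(2\pm\sqrt8J)^{-1}=\frac1{12}(2\mp\sqrt8J)$.
\end{enumerate}
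We can thus cancel the order-$j$ term in $\N$, leaving $\N=\Os(r^{j+1})$. Induction and Borel's lemma establish Eq.~\eqref{goal}.

No step involves an integration in time. Each coefficient of $e$ and $\chi$ at time $v$ depends only on finitely many coefficients of $g$, $h$, and $k$, and on their derivatives, at that same time.

\subsection{Explicit form of the first-order tetrad}

The steps $j=0$ and $j=1$ are linear in the tidal moments and can be solved together. Substituting Eqs.~\eqref{input} and \eqref{lead} into $\N$ gives
\begin{equation}
\N=-\mathcal V\,dv^2-\frac2r\,\mathcal U_A\,dv\,dy^A-\mathcal S_{AB}\,dy^Ady^B+\Os(r^2),
\end{equation}
with
\begin{equation}
\mathcal V=V_2+\frac{2V_1+4V_0'}r+\frac{4V_0}{r^2},\qquad
\mathcal U=rU_2+2U_1+4U_0'-\frac{4U_0}r,\qquad
\mathcal S=S_2+\frac{4S_0'+\sqrt8\,JS_1}r .
\end{equation}
We use Eq.~\eqref{lin}, now retaining the $v$ derivatives from Eq.~\eqref{Lw}. We obtain $\N=\Os(r^2)$ if $w^v=0$ and if the following hold through the first two orders:
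\begin{equation}\label{explicit}
\begin{aligned}
(w^r)'+4\dot w^r&=-2\mathcal V, &\qquad \delta\kappa&=\tfrac14r\,(w^r)',\\
2D_{\langle A}w_{B\rangle}&=-\mathcal S_{AB}, & \sqrt8\,\delta\varpi&=w^r+\tfrac12r\,D_Aw^A,\\
(2+\sqrt8J)\,\psi_A&=-r^2w_A', & (2-\sqrt8J)\,\varphi_A&=\mathcal U_A+D_Aw^r+r^2\dot w_A-\sqrt2\,J\psi_A .
\end{aligned}
\end{equation}
These relations fix $e$ through order $r^2$ in terms of the radial functions tabulated in Ref.~\cite{Poisson}.

At the lower of the two orders, Eq.~\eqref{quad} gives $\mathcal V=-8\E$, $\mathcal U=0$, and $\mathcal S_{AB}=D_{\langle A}(X+8W)_{B\rangle}$. Hence, up to $\Os(r^2)$,
\begin{subequations}
\begin{gather}
\kappa=-\frac2r+4r\E,\qquad\varpi=\frac{\sqrt8}r\left(1+\frac{13}8r^2\E\right),\qquad\varphi=\frac43r\,(2+\sqrt8J)\,D\E,\qquad\psi=0,\\
\chi=\left(\frac4r+16r\E\right)\partial_r+\left(D\E-\tfrac13JD\B\right)^A\partial_A .
\end{gather}
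\end{subequations}

\section{The Detweiler stress-energy in the new gauges}\label{sec:T}

Neither construction alters $\gamma$ or the regular metric perturbations, so the effective metric and the equation of motion are those of UP. It remains to show that no new delta functions appear in the field equations.

\subsection{Metric variables}

For smooth $\xi$, general covariance and Eq.~\eqref{EFER} give
\begin{equation}\label{cov}
\delta G[\lie_\xi g]=0,\qquad\delta G[\lie_\xi h^{\rm R1}]+2\,\delta^2G[\lie_\xi g,h^{\rm R1}]=\lie_\xi\,\delta G[h^{\rm R1}]=0 .
\end{equation}
These identities are linear in $\xi$ and have smooth coefficients, so they extend to distributional $\xi$. Our $\xi$ is Lipschitz, so its pointwise and distributional first derivatives agree. Equations~\eqref{EFE1} and \eqref{EFESR} therefore hold for $\hat h$ and $\hat h^{\rm SR}$, with the same $T_1$ and $T_2$.

For $r>0$, covariance also preserves Eq.~\eqref{EFESS}:
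\begin{equation}
\delta^2G[\hat h,\hat h]=-\delta G[\hat k]=O(r^{-1}\ln r).
\end{equation}
Since $\hat k=O(r\ln r)$, its distributional second derivatives contain no term supported on $\gamma$. The equation thus holds on $r\ge0$, as an equality of integrable functions, and the Detweiler stress-energy is unchanged.

\subsection{Tetrad variables}

Take $e^1=me+e^{\rm R}$, where $e^{\rm R}:=\frac12h^{\rm R1}$. Take $e^2$ to be symmetric, and write $H:=2e^2$. The second-order metric perturbation is $m^2(k+\lie_\chi g)+h^{\rm SR}+h^{\rm R2}$. Equation~\eqref{tetmet} then gives
\begin{equation}\label{H}
H=H^{\rm R}+H^{\rm SR}-m^2\N,\qquad H^{\rm R}:=h^{\rm R2}-e^{\rm R}\!\cdot e^{\rm R},\qquad H^{\rm SR}:=h^{\rm SR}-2m\,e\cdot e^{\rm R}.
\end{equation}
Here $H^{\rm R}$ is smooth, and $H^{\rm SR}$ is bilinear in $m$ and the regular field. The $m^2$ piece is $-m^2\N=O(r^\infty)$.

The second-order Einstein tensor is $\delta G[H]+Q[e^1,e^1]$, where the quadratic operator is now
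\begin{equation}
Q[e,f]:=\delta^2G\big[2e_{(\mu\nu)},2f_{(\mu\nu)}\big]+\delta G[e\cdot f].
\end{equation}
Its singular-times-singular part is
\begin{equation}\label{QSS}
Q[e,e]=\left(\delta^2G[h,h]+\delta G[k]\right)+\delta G[\lie_\chi g]+\delta G[\N]=O(r^\infty),
\end{equation}
by Eqs.~\eqref{EFESS}, \eqref{cov}, and \eqref{goal}.

Equation~\eqref{QSS} holds in the distributional sense, with no regularization. The terms $\delta^2G[h,h]$ and $e\cdot e$ are both $O(r^{-2})$ and hence integrable. Since $\chi=O(1/r)$ has integrable first derivatives, $\lie_\chi g$ coincides with the distributional Lie derivative, which $\delta G$ annihilates. Equations~\eqref{H} and \eqref{QSS} complete the proof of Result~2.

Finally, applying $\delta G$ to Eq.~\eqref{H} and using Eqs.~\eqref{EFER} and \eqref{EFESR}, we obtain
\begin{equation}\label{tetEFE}
\delta G[H]=8\pi T_2-2m\,Q[e,e^{\rm R}]-Q[e^{\rm R},e^{\rm R}]+O(r^\infty).
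\end{equation}
The stress-energy is again Detweiler's. The only other nonsmooth term on the right is a linear operator, with smooth coefficients, acting on the integrable field $e$. No product of singular fields remains.

\section{Applications}\label{sec:app}

\subsection{Puncture scheme}

A puncture must reproduce the second-order singular field through order $r$ for the residual field to yield the self-force~\cite{UP}. In the highly regular gauge this requires two orders of $h^{\rm SS}$. In the gauge of Sec.~\ref{sec:metric} it requires one.

In tetrad variables it requires none. If $e$ and $\chi$ are taken through order $r^2$ from Eq.~\eqref{explicit}, then $\N=\Os(r^2)$ vanishes on $\gamma$ together with its first derivatives. The second-order puncture can then be $H^{\rm SR}$ alone. The regular field that enters the force is recovered algebraically, as $h^{\rm R2}=H^{\rm R}+e^{\rm R}\cdot e^{\rm R}$.

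\subsection{Modes of the source}

A harmonic mode of the source is an integral over a sphere around the large black hole. As that sphere approaches the particle, a $1/r^2$ source produces the logarithmically divergent modes noted by UP. An $r^{-1}\ln r$ source is integrable even on a sphere through the particle, so in the gauge of Sec.~\ref{sec:metric} the modes of the singular-times-singular source remain bounded. In the tetrad gauge they are smooth.

These statements concern the exact modes. We have not studied the convergence of mode-coupling sums or attempted a numerical implementation.

\section{Conclusion}

The order-$r^0$ part of $h^{\rm SS}$ is pure gauge whenever Eq.~\eqref{root} has a smooth solution. Removing it requires a transformation that is nonlinear in the tidal field. Among $O(r)$ transformations, the resulting $r\ln r$ behaviour is the best possible when $\dot\B_{ab}\neq0$. In tetrad variables there is no such limit, and the $m^2$ field and its source can be removed to all orders in $r$ for any tidal field.

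Several qualifications apply. Like the highly regular gauge itself, both gauges are local constructions that use the known expansion of $h^{\rm SS}$; they transfer its content to first-order data. In the tetrad gauge, the metric still contains an $m^2$ term, $m^2e\cdot e\sim m^2/r^2$, but it is an algebraic function of the first-order field and no longer has to be solved for. The singular-times-regular source keeps its usual strength in both gauges.

Two questions remain open in metric variables. One is whether the hypothesis in Result~1(a) can be dropped at times when the least eigenvalue of $\E_{ab}$ is degenerate. The other is whether generators more singular than $O(r)$ can evade Result~1(c).

\appendix

\section{Identities on the sphere}\label{app}

Here we derive Eq.~\eqref{key}. Let $\T_{AB}$ be the tangential projection of $\T_{ab}$, and let $t_A:=\T_{ab}n^a\partial_An^b$. Then
\[
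\T^A{}_A=-P,\qquad t_At^A=N-P^2,\qquad\T_{AB}\T^{AB}=K-2N+P^2 .
\]
The Cayley--Hamilton theorem in two dimensions gives $\T_{C\langle A}\T_{B\rangle}{}^C=-P\,\T_{\langle AB\rangle}$. The tangential projection of $\T_{ac}\T^c{}_b$ is $\T_{AC}\T^C{}_B+t_At_B$.

For any symmetric $C_{ab}$, the relation $D_AD_Bn=-\Omega_{AB}n$ implies $D_AD_B(C_{ab}n^an^b)=2C_{AB}-2C_{ab}n^an^b\,\Omega_{AB}$. Hence $D_AP=2t_A$ and $D_AD_BP=2(\T_{AB}-P\Omega_{AB})$, and
\begin{align}
D_{\langle A}D_{B\rangle}N&=2t_{\langle A}t_{B\rangle}-2P\,\T_{\langle AB\rangle}, &\Delta N&=2K-6N,\\
D_{\langle A}D_{B\rangle}P^2&=8t_{\langle A}t_{B\rangle}+4P\,\T_{\langle AB\rangle}, &\Delta P^2&=8N-20P^2 .
\end{align}
With $\Xi_{AB}:=D_AD_CP\,D_BD^CP$, it follows that
\begin{align}
D_{\langle A}P\,D_{B\rangle}P&=D_{\langle A}D_{B\rangle}F, & |DP|^2&=4(N-P^2),\\
\Xi_{\langle AB\rangle}=-12P\,\T_{\langle AB\rangle}&=D_{\langle A}D_{B\rangle}\!\left(4N-P^2\right), &\Xi^A{}_A&=20P^2-8N+4K .
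\end{align}

For any tangent vector $Y$ and function $f$,
\[
Y_AY_B+(JY)_A(JY)_B=|Y|^2\Omega_{AB},\qquad Y_{(A}(JY)_{B)}=J\,Y_{\langle A}Y_{B\rangle},\qquad D_{(A}(JDf)_{B)}=J\,D_{\langle A}D_{B\rangle}f .
\]
Now let $\zeta=(1+2J)DP$. Since $J$ is covariantly constant and antisymmetric, $D_A\zeta^CD_B\zeta_C=5\,\Xi_{AB}$. Therefore $\Theta_{AB}=5\,\Xi_{AB}-(J\zeta)_A(J\zeta)_B$, with $J\zeta=JDP-2DP$. Its trace-free part and trace are
\begin{align}
\Theta_{\langle AB\rangle}&=5D_{\langle A}D_{B\rangle}\!\left(4N-P^2\right)-(3-4J)\,D_{\langle A}D_{B\rangle}F=D_{\langle A}Z_{B\rangle},\\
\Theta^A{}_A&=5\left(20P^2-8N+4K\right)-20\left(N-P^2\right)=120P^2-60N+20K .
\end{align}
On the other hand,
\[
D_AZ^A=18\,\Delta N-6\,\Delta P^2=120P^2-156N+36K .
\]
Thus $\Theta_{AB}-D_{(A}Z_{B)}=\frac12\left(\Theta^C{}_C-D_CZ^C\right)\Omega_{AB}=(48N-8K)\,\Omega_{AB}$, which is Eq.~\eqref{key}.

\end{document}
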